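\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Oriented trees in $(2+o(1))k$-chromatic digraphs of moderate degree,\\ an asymptotic case of Burr's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr's conjecture asserts that chromatic number $2k-2$ forces a digraph to contain every oriented tree of order $k$. Bessy, Gonçalves and Reinald proved a bound of $O(k^{3/2})$, which Fan, Lu and Chen recently lowered to $O(k\log k)$.

We show that $(2+o(1))k$ suffices for all trees, provided that each strong component of the host has maximum out-degree or maximum in-degree at most $k^{4/3-\varepsilon}$. The constant $2$ is best possible in this class. The main tool is a rooted version of the Gallai--Hasse--Roy--Vitaver theorem, and this is the only step that uses the degree condition. We do not settle the unrestricted case.
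\end{abstract}

\section{Introduction}

A graph of chromatic number $k$ has a subgraph of minimum degree at least $k-1$, in which any tree of order $k$ can be found greedily. Once the edges are oriented, degrees no longer explain why trees appear: a complete bipartite graph oriented from one side to the other has no directed path of length two. How much chromatic number is needed is the subject of the following conjecture from 1980. We refer to Stein~\cite{Stein} for a survey.

\begin{conjecture}[Burr~\cite{Burr}]\label{conj:burr}
Every digraph of chromatic number at least $2k-2$ contains every oriented tree of order $k\ge2$.
\end{conjecture}

The value cannot be lowered, since a regular tournament of order $2k-3$ has no vertex of out-degree $k-1$. Burr proved a bound of $(k-1)^2$, which Addario-Berry, Havet, Linhares Sales, Reed and Thomassé~\cite{AHLRT} roughly halved. Bessy, Gonçalves and Reinald~\cite{BGR} reached $O(k^{3/2})$ by building trees out of leaves and paths. The best general bound is now the following. Logarithms are in base $2$.

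\begin{theorem}[Fan, Lu and Chen~\cite{FLC}]\label{thm:flc}
\leavevmode
\begin{itemize}
\item[(a)] An oriented graph of maximum out-degree at most $d$ has a set $S$ of chromatic number at most $31\log(d+2)$ such that every other vertex has an out-neighbour in $S$.
\item[(b)] An oriented graph of chromatic number at least $\lfloor31\log(k!)\rfloor$ contains every oriented tree of order $k\ge2$.
\end{itemize}
\end{theorem}

More is known for special trees. Chromatic number $k$ forces the directed path of order $k$ by the Gallai--Hasse--Roy--Vitaver theorem (see~\cite{BJG}), and for $k\ge4$ it also forces the paths with two blocks~\cite{AHT}. For antidirected trees, Santos, Stein and Williams~\cite{SSW} obtained an asymptotic result for bounded-degree trees in dense hosts. The conjecture for all antidirected trees follows from the method that recently settled the Erdős--Sós conjecture, see Riordan and Scott~\cite{RS}.

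One may instead keep all trees and restrict the host. Acyclic hosts need only chromatic number $k$~\cite{AHLRT}. For tournaments the statement is Sumner's conjecture, which Kühn, Mycroft and Osthus proved first asymptotically~\cite{KMO1} and then for all large $k$~\cite{KMO2}. Mubayi and Verstraete~\cite{MV} found the sharp density condition in Eulerian digraphs. Naia~\cite{Naia} showed that chromatic number $k\log n$ suffices in hosts of order $n$.

\paragraph{Our contributions}
Call a digraph \emph{$\Delta$-tame} if each of its strong components has maximum out-degree at most $\Delta$ or maximum in-degree at most $\Delta$. Degrees are measured inside the component, and the other degree may be unbounded. Our main result is that Conjecture~\ref{conj:burr} holds asymptotically in tame hosts.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $C$ such that, for all $k\ge2$, every $k^{4/3-\varepsilon}$-tame digraph of chromatic number at least $2k+Ck/\sqrt{\log k}$ contains every oriented tree of order $k$.
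\end{theorem}

Regular tournaments show that the constant $2$ is optimal. The theorem covers all hosts of order at most $k^{4/3-\varepsilon}$, so it contains the asymptotic form of Sumner's conjecture, with no use of the regularity lemma. For large $k$ it also covers all orientations of claw-free graphs and of graphs with bounded independence number, since their induced subgraphs of chromatic number $O(k)$ have maximum degree $O(k)$.

The proof rests on a rooted version of the Gallai--Hasse--Roy--Vitaver theorem. Iterating Theorem~\ref{thm:flc}(a) costs a logarithmic number of colours per arc of a path. We remove this factor.

\begin{theorem}\label{thm:rooted}
Let $k$ be large, $1\le m<k$ and $2\le\Delta\le k^{4/3}$. Every $\Delta$-tame digraph has a set $S$ of chromatic number at most
\[2m+O\bigl(m/\log k+\Delta^{3/4}\log^6k\bigr)\]
such that every vertex outside $S$ starts a directed path of length $m$ whose other vertices lie in $S$. If all strong components have maximum total degree at most $\Delta$, then $2m$ can be replaced by $m$.
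\end{theorem}

The second part gives the constant $1$ for trees made of few directed paths. This agrees with the conjectured bound $k+p-1$ for trees with $p$ leaves~\cite{DH}.

\begin{theorem}\label{thm:few}
Let $T$ be an oriented tree of order $k$ that is the union of $b$ arc-disjoint directed paths, and let $2\le\Delta\le k^{4/3}$. Then $T$ is contained in every digraph whose strong components have maximum total degree at most $\Delta$ and whose chromatic number is at least $k+C(k/\log k+b\Delta^{3/4}\log^6k)$, where $C$ is an absolute constant.
\end{theorem}

\paragraph{Roadmap of our strategy}
As in~\cite{BGR}, we build the tree by gluing leaves and paths. As in~\cite{FLC}, each gluing is prepared by setting aside a set of small chromatic number. We need to spend only two colours per arc. For leaves, a refinement of the argument of~\cite{FLC} achieves this.

For directed paths, each vertex is given a probability of being set aside. By Brouwer's theorem, we can arrange that it is $1$ if the vertex is unlikely to start a long path in the random set, and $0$ if it is likely to. The vertices of the first kind need only about $m$ colours, because long directed paths survive random deletions. The tied vertices need few colours once we give them suitable, slightly different thresholds.

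For other paths we exploit changes of direction. If a vertex can play both the role of a turning point and the role just after it, then each of its neighbours extends the path, whichever way the arc points. This allows many sets that were put aside separately to share their colours. Applying this twice lowers the cost per arc from $O(\log k)$ to $O(1)$, and then to $2+o(1)$.

\paragraph{Further directions}
We could not remove the degree condition. It enters only through Theorem~\ref{thm:rooted}, where it is needed for two applications of the local lemma. The asymptotic form of Conjecture~\ref{conj:burr} is thus reduced to a question about directed paths: it would follow from the bound~\eqref{eq:directed} of Section~\ref{sec:oriented} for arbitrary hosts. We have not tried to optimise the exponent $4/3$.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} collects our tools and deals with leaves. Section~\ref{sec:directed} treats directed paths and proves Theorems~\ref{thm:rooted} and~\ref{thm:few}. Section~\ref{sec:oriented} treats arbitrary paths and proves Theorem~\ref{thm:main}.

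\section{Preliminaries}\label{sec:prelim}

Digraphs are finite. Tameness is preserved by taking subdigraphs and by reversing all arcs. Deleting one arc of each digon changes no chromatic number, so we only consider oriented graphs. The words \emph{degree}, \emph{distance} and \emph{connected} refer to the underlying graph, and we write $\chi(S)$ for $\chi(D[S])$. A digraph of maximum out-degree $d$ is $2d$-degenerate, hence $(2d+1)$-colourable. Every acyclic digraph has a \emph{kernel}, that is, an independent set in which every other vertex has an out-neighbour.

Throughout, $k$ is sufficiently large and $L=\log k$. Bounded values of $k$ in Theorems~\ref{thm:main} and~\ref{thm:few} are covered by Theorem~\ref{thm:flc}(b) after increasing $C$.

We use Brouwer's theorem in the following form. For every continuous $f\colon[0,1]^V\to\mathbb R^V$ there is $z$ such that, for all $v\in V$,
\begin{equation}\label{eq:brouwer}
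z_v<1\ \Rightarrow\ f_v(z)\ge0,\qquad z_v>0\ \Rightarrow\ f_v(z)\le0.
\end{equation}
Indeed, take a fixed point of $z\mapsto z-f(z)$ with each coordinate truncated to $[0,1]$.

We also use Chernoff's bounds and the local lemma~\cite{AS}. Besides its symmetric form, we need the following. Suppose each event $E_A$ depends on a set $A$ of independent variables, and $\sum_{A\ni v}2^{|A|}\Prob(E_A)\le1/4$ for every variable $v$. Then with positive probability no $E_A$ occurs. This is the general local lemma with weights $2^{|A|}\Prob(E_A)$.

\subsection{Reserves}

A \emph{rooted path} is an oriented path with one end chosen as its root, and a copy of it \emph{starts} at the image of the root. To \emph{glue} it to a tree is to identify its root with a vertex of the tree.

Let $P$ be a rooted path of length $m<k$. A set $S\subseteq V(D)$ is a \emph{reserve} for $P$ if, for every $U\subseteq V(D)\setminus S$ with $|U|\le k-m$ and every $v\in U$, some copy of $P$ starts at $v$ and has no other vertex in $U$. Thus, if a tree $T$ of order at most $k$ arises by gluing $P$ to $T'$, every copy of $T'$ in $D-S$ extends to a copy of $T$ in $D$.

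Given $\Delta$, let $\cost(P)$ be the least $c$ such that every $\Delta$-tame oriented graph has a reserve $S$ for $P$ with $\chi(S)\le c$.

\begin{lemma}\label{lem:cost}
If $P$ consists of $P'$ followed by $P''$, then $\cost(P)\le\cost(P')+\cost(P'')$. Every rooted path of length $m<k$ has cost at most $31mL$.
\end{lemma}
\begin{proof}
If $S''$ is a reserve for $P''$ in $D$ and $S'$ is a reserve for $P'$ in $D-S''$, then $S'\cup S''$ is a reserve for $P$. It remains to treat a single arc, say leaving the root. As in~\cite{FLC}, apply Theorem~\ref{thm:flc}(a) to the subdigraph induced by the vertices of out-degree at most $k-2$. The resulting set is a reserve, because a vertex of $U$ with out-degree at least $k-1$ has an out-neighbour outside $U$.
\end{proof}

\subsection{Splitting digraphs into layers}

The next lemma is a variant of the layering in~\cite{FLC}.

\begin{lemma}\label{lem:layers}
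Let $D$ have maximum out-degree at most $\Delta\ge2$, and let $\sigma=\lceil\log2\Delta\rceil$. Then $V(D)$ has a partition into layers $V_0,V_1,\dots$ such that:
\begin{itemize}
\item[(a)] every arc leaving $V_i$ ends in some $V_j$ with $j\ge i-1$;
\item[(b)] any $j$ consecutive layers induce maximum in-degree at most $(4\Delta)^{j+1}$;
\item[(c)] each layer splits into $\sigma$ sets inducing maximum degree at most $5\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w(v)$ be the sum, over all directed walks ending at $v$, of $(2\Delta)^{-i}$, where $i\ge0$ is the length of the walk. The sum converges, $w(v)\ge1$, and $\sum_{u\to v}w(u)\le2\Delta w(v)$. Put $v$ in $V_i$ if $2^{\sigma i}\le w(v)<2^{\sigma(i+1)}$. An arc $uv$ satisfies $w(v)\ge2^{-\sigma}w(u)$, which gives (a). A set whose weights differ by a factor at most $\rho$ induces maximum in-degree at most $2\Delta\rho$. This gives (b), and also (c) when we split each layer according to $\lfloor\log w(v)\rfloor$.
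\end{proof}

By (a), after some layers are deleted, each strong component lies in a run of consecutive undeleted layers.

\subsection{Gluing leaves}

We combine the fixed point and rounding argument of~\cite{FLC} with Baker's shifting technique~\cite{Baker}. No degree condition is needed here.

\begin{lemma}\label{lem:leaves}
Let a tree $T$ of order at most $k$ arise from $T'$ by attaching $p$ leaves to vertices of $T'$. Every oriented graph $D$ has a set $S$ with $\chi(S)\le2p+O(p/L+L^4)$ such that every copy of $T'$ in $D-S$ extends to a copy of $T$ in $D$.
\end{lemma}
\begin{proof}
By treating the two directions in turn, we may assume that all new arcs point to the leaves. Let $H$ be induced by the vertices of out-degree less than $k$. It suffices to find $S\subseteq V(H)$ in which every other vertex of $H$ has at least $p$ out-neighbours, as the leaves can then be added greedily. Set
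\[j=\lceil L\rceil,\quad p'=\lceil p/(j-1)\rceil,\quad\delta=p'/L+100L^3,\quad\mu=p'+\delta.\]
Apply Lemma~\ref{lem:layers} to $H$ with $\Delta=k$. For $i=1,\dots,j$, obtain $H_i$ from $H$ by deleting the earlier sets $S_1,\dots,S_{i-1}$ and the layers of index $i$ modulo $j$. We find $S_i\subseteq V(H_i)$ inducing maximum out-degree at most $\mu+\delta$, in which every other vertex of $H_i$ has at least $p'$ out-neighbours.

Treat the strong components of $H_i$ one by one, each after all those it can reach. The current component $C$ has maximum in-degree at most $(4k)^j$. For $v\in C$, let $e(v)$ count its out-neighbours already in $S_i$. Apply~\eqref{eq:brouwer} to
\[f_v(z)=e(v)+\sum_{u\in N^+(v)\cap C}z_u-\mu,\]
and add each $u\in C$ to $S_i$ independently with probability $z_u$. Call $v$ bad if $z_v<1$ and it has fewer than $\mu-\delta$ out-neighbours in $S_i$, or if $z_v>0$ and it has more than $\mu+\delta$. This has probability at most $2e^{-\delta^2/(3\mu)}\le2e^{-16L^2}$, and each such event shares variables with at most $k(4k)^j\le2^{2L^2}$ others. By the local lemma, some outcome has no bad vertex.

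Let $S=\bigcup_iS_i$. A vertex of $H-S$ lies in $j-1$ of the $H_i$, so it has at least $p$ out-neighbours in $S$. Finally, $\chi(S)\le j(2p'+4\delta+1)=2p+O(p/L+L^4)$.
\end{proof}

\subsection{Peeling kernels}

An \emph{out-pair} $(X,Y)$ consists of disjoint vertex sets such that $D[Y]$ is acyclic and every vertex of $X$ has an out-neighbour in $Y$. Two operations preserve out-pairs.
\begin{itemize}
\item To \emph{insert} a new vertex, add it to $X$ if it has an out-neighbour in $Y$, and to $Y$ otherwise.
\item To \emph{peel}, remove from $Y$ a kernel $K$ of $D[Y]$. Then take out of $X$ the vertices left with no out-neighbour in $Y$, and insert them one by one.
\end{itemize}
After a peeling, \emph{every vertex of $Y$ has an out-neighbour in $K$}. Moreover, vertices leave $Y$ only as members of a kernel. This procedure combines the quasi-kernels of Chvátal and Lovász~\cite{CL} with the refilled acyclic set of~\cite{BGR}.

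\begin{lemma}\label{lem:two}
Every oriented graph has a partition into nonempty independent sets $K_0,K_1,\dots$ with the following property. For all $i<j$ and $v\in K_j$, there is a directed path of length at most two from $v$ to $K_i$ whose middle vertex, if any, lies in $K_{i+1}\cup\dots\cup K_{j-1}$.
\end{lemma}
\begin{proof}
Insert all vertices into the empty pair, and peel off $K_0,K_1,\dots$ until nothing is left. Consider the pair just after $K_i$ is peeled. If $v\in Y$, then $v$ has an out-neighbour in $K_i$. Otherwise $v$ has an out-neighbour $y\in Y$, which has one in $K_i$. As $v$ stays in $X$ while $y$ is in $Y$, the vertex $y$ is peeled before $v$.
\end{proof}

\section{Trees made of few directed paths}\label{sec:directed}

In this section $1\le m<k$, and an \emph{$m$-path} is a directed path of length $m$.

\subsection{Directed paths under random faults}

Let $\theta=L^{-2}$. We generate \emph{random faults} by choosing $\tau$ uniformly in $[0,\theta]$ and then declaring each vertex faulty independently with probability $\tau$. A vertex $v$ of a set $F$ is \emph{weak in $F$} if, with probability less than $1/2$, it starts an $m$-path in $D[F]$ none of whose other vertices is faulty. The dyadic detours in the next proof resemble those used for reliable spanners~\cite{BHO}.

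\begin{lemma}\label{lem:faults}
If every vertex of $F$ is weak in $F$, then $\chi(F)\le\lceil(1+50/L)m\rceil$.
\end{lemma}
\begin{proof}
Let $n=\lceil(1+50/L)m\rceil$ and suppose $\chi(F)>n$. Apply Lemma~\ref{lem:two} to $D[F]$, so that $K_n$ exists. For $v\in K_j$ and $i<j$, fix a path $Q(v,i)$ as in that lemma. Condition on $\tau$.

We define recursively a random path $R(v,i)$ from $v$ to $K_i$, which may be undefined. If $j-i\ge2$, let $h=\lfloor(i+j)/2\rfloor$. If $R(v,h)$ is defined, ends at $u$, and $R(u,i)$ is defined, then $R(v,i)$ is their concatenation. In all other cases, $R(v,i)=Q(v,i)$ if no vertex of $Q(v,i)$ after $v$ is faulty, and $R(v,i)$ is undefined otherwise.

Thus $R(v,i)$ depends only on the faults in $K_i\cup\dots\cup K_{j-1}$, and it is undefined with probability at most $2\theta$. Its \emph{deficit} is $j-i$ minus its length, or $0$ if it is undefined. We claim that the expected deficit is at most $4\theta(j-i)\lceil\log(j-i)\rceil$. For $j-i=1$ the deficit is $0$. Otherwise, the two halves depend on disjoint sets of classes. With probability at most $4\theta$ one of them is undefined, and then the deficit is at most $j-i$. When both are defined, their deficits add up. The claim follows by induction.

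For $v\in K_n$, the expected deficit of $R(v,0)$ is at most $5n/L$. By Markov's inequality, with probability at least $3/4-2\theta\ge1/2$ this path is defined and has length at least $(1-20/L)n\ge m$. This holds for every $\tau$, so $v$ is not weak.
\end{proof}

\subsection{Breaking ties}

Given a labelling $\ell$ of the vertices by integers, an arc $vu$ is \emph{descending} if $\ell(u)<\ell(v)$. We need a labelling for which every set of large chromatic number contains many descending arcs. The proof recovers labels from a small sample, in the spirit of the fingerprints of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:labels}
Let $D$ have maximum degree at most $\Delta\ge2$, let $r\le\sqrt\Delta$ be a positive integer, and let $M\ge1$. There is a labelling $\ell\colon V(D)\to\{1,\dots,r\}$ with the following property. If every subset $A$ of a set $S$ spans at most $M|A|$ descending arcs, then $\chi(S)=O\bigl((\Delta/r+rM)\log^2\Delta\bigr)$.
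\end{lemma}
\begin{proof}
Put $\lambda=\ln\Delta$, $d=\lceil10^5\lambda\Delta/r\rceil$ and $d'=\lceil M\lambda^2\rceil$. Since $\chi(D)\le\Delta+1$, we may assume that $\Delta$ is large and $d\le\Delta$.

A \emph{candidate} is a nonempty set $A$ inducing a connected graph of minimum degree at least $d$. It is \emph{bad} if it spans at most $M|A|$ descending arcs and each of its vertices has at least $d'$ neighbours in $A$ with the same label.

Suppose that no candidate is bad. Then we can exhaust $S$ by repeatedly removing a vertex that has fewer than $d$ remaining neighbours, or fewer than $d'$ remaining neighbours with its own label. The vertices of the first kind can be coloured with $d$ colours, and the others with $d'$ colours per label. So $\chi(S)\le d+rd'$, as required. We show that independent uniform labels leave no bad candidate with positive probability.

We first count the candidates $A$ of size $n$ containing a given vertex $v$. By the standard bound on dominating sets~\cite{AS}, $A$ has a dominating set $Z\ni v$ of size at most $3n\lambda/d$. This set is connected in the cube of the underlying graph, which has maximum degree at most $\Delta^3$. Hence there are at most $2(e\Delta^3)^{3n\lambda/d}\le2^n$ choices for $Z$. The set $A$ lies in the closed neighbourhood of $Z$, which has size at most $4\cdot10^{-5}rn$. So there are at most $(8e\cdot10^{-5}r)^n$ candidates.

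Next, fix a candidate $A$ of size $n$ and a labelling of $A$ that makes it bad. Choose $Q\subseteq A$ by taking each vertex independently with probability $q=1/(M\lambda)$. Call $v\in A\setminus Q$ \emph{plain} if it has a neighbour in $Q$ with the same label, and no descending arc joins it to $Q$ in either direction. The expected number of vertices of $A$ that are not plain is at most
\[qn+e^{-qd'}n+2qMn\le4n/\lambda.\]
Fix $Q$ attaining this bound. The label of a plain vertex is either the least label of its out-neighbours in $Q$, or the greatest label of its in-neighbours in $Q$. So the labelling is determined by the labels of the non-plain vertices and by one of four types for each vertex: in $Q$, non-plain outside $Q$, or plain of either kind. Therefore $A$ is bad with probability at most $4^nr^{4n/\lambda}r^{-n}\le(4e^4/r)^n$.

For each $v$ we obtain
\[\sum_{A\ni v}2^{|A|}\Prob(A\text{ is bad})\le\sum_{n\ge1}(64e^5\cdot10^{-5})^n<1/4,\]
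and the local lemma applies.
\end{proof}

\subsection{Gluing a directed path}

The following lemma treats one strong component $C$. The set $F$ comes from the components treated before.

\begin{lemma}\label{lem:component}
Let $2\le\Delta\le k^{4/3}$, and let $C,F$ be disjoint vertex sets of an oriented graph $D$ with no arc from $F$ to $C$. Suppose that $D[C]$ has maximum degree at most $k^3$, and that $C$ splits into at most $2L$ sets inducing maximum degree at most $5\Delta$. Then there are disjoint sets $F',J\subseteq C$ such that:
\begin{itemize}
\item[(F)] every vertex of $F'$ is weak in $F\cup F'$;
\item[(J)] $\chi(J)=O(\Delta^{3/4}L^6)$;
\item[(P)] every vertex of $C\setminus F'$ starts an $m$-path whose other vertices lie in $F\cup F'\cup J$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $r=\lceil\Delta^{1/4}\rceil$, $N=\lceil30rL\rceil$, $\mu=8rN/\theta$ and $M=3\mu$. Label each of the given subsets of $C$ by Lemma~\ref{lem:labels}, with parameters $5\Delta$, $r$ and $M$.

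\medskip\noindent\emph{The fixed point.}
Given $z\in[0,1]^C$, put $z_u=1$ for $u\in F$. Generate random faults and, independently, a uniform number $\xi_u\in[0,1)$ for each vertex $u$. A vertex that is not faulty is \emph{present} if $\xi_u<2z_u$, and \emph{solid} if $\xi_u<2z_u-1$. Solid vertices are present.

A \emph{route} for $v\in C$ is an $m$-path $v=v_0,v_1,\dots,v_m$ in $D[C\cup F]$ such that $v_i$ is present for $1\le i<\ell(v)$ and solid for $i\ge\ell(v)$. The probability $\pi(v)$ that $v$ has a route is continuous in $z$. Define the thresholds
\[p_v=\frac12-\frac{\ell(v)}{4r}\in\Bigl[\frac14,\frac12\Bigr).\]
By~\eqref{eq:brouwer}, we can fix $z$ such that $\pi(v)\ge p_v$ whenever $z_v<1$, and $\pi(v)\le p_v$ whenever $z_v>0$.

Let $F'=\{v\in C:z_v=1\}$ and $Z=\{v\in C:0<z_v<1\}$. In $F\cup F'$, every vertex that is not faulty is solid. As $\pi(v)<1/2$ on $F'$, property (F) holds. On $Z$ we have $\pi(v)=p_v$.

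\medskip\noindent\emph{Descending arcs in $Z$.}
The following count is modelled on the leaf step in the proof of the Erdős--Sós conjecture~\cite{RS}. Say that $u$ is \emph{pivotal} for $v$ if changing whether $u$ is faulty changes whether $v$ has a route. Having a route is a decreasing event in the faults. By the Margulis--Russo formula~\cite{Russo}, the expected number of pivotal vertices given $\tau$ is minus the derivative in $\tau$ of the probability of this event. Averaging over $\tau\in[0,\theta]$ gives
\begin{equation}\label{eq:russo}
\sum_u\Prob(u\text{ is pivotal for }v)\le1/\theta.
\end{equation}

Let $vu$ be a descending arc in $Z$, so that $\pi(u)-\pi(v)\ge1/(4r)$. Let $E$ be the event that $u$ has a route avoiding $v$, while $v$ has no route avoiding $u$. If $u$ has a route and $v$ has none, then either $v$ is pivotal for $u$ or $E$ holds. Colour the arc \emph{red} if $v$ is pivotal for $u$ with probability at least $1/(8r)$, and \emph{blue} otherwise. By~\eqref{eq:russo}, at most $8r/\theta$ red arcs enter any vertex.

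If $vu$ is blue, then $\Prob(E)\ge1/(8r)$. The event $E$ depends neither on $\xi_u$ nor on whether $u$ is faulty. Suppose that $E$ holds and $\xi_u<2z_u$. If $u$ is faulty, then $v$ has no route. If not, take a route for $u$ avoiding $v$, prepend $v$ and drop the last vertex. Since $\ell(u)<\ell(v)$, this is a route for $v$. So $u$ is pivotal for $v$ with probability at least $a_u/(8r)$, where $a_u=\min(1,2z_u)$. By~\eqref{eq:russo}, every $v\in Z$ satisfies
\begin{equation}\label{eq:blue}
\sum_{u:\ vu\text{ blue}}a_u\le8r/\theta.
\end{equation}

\medskip\noindent\emph{Rounding.}
Perform $N$ independent trials. In each trial, draw new numbers $\xi_u$ and select the vertices $u\in C\cup F$ with $\xi_u<2z_u$. Let $J$ be the set of vertices of $Z$ selected at least once. All selected vertices lie in $F\cup F'\cup J$.

A trial \emph{serves} $v$ if $v$ starts an $m$-path $v_0,\dots,v_m$ such that $v_1,\dots,v_m$ are selected and $z_{v_i}>1/2$ for all $i\ge r$. Any route is such a path, so a trial serves $v\in C\setminus F'$ with probability at least $\pi(v)\ge1/4$. Vertices with $z_u>1/2$ are always selected, and no path returns from $F$ to $C$. Hence this event depends only on the vertices within distance $r$ of $v$ in $D[C]$.

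We avoid two kinds of events. The first is that no trial serves a given $v\in C\setminus F'$, which has probability at most $(3/4)^N\le k^{-12r}$. The second is that more than $2\mu$ blue arcs go from a given $v\in Z$ to $J$. By~\eqref{eq:blue} their expected number is at most $\mu$, so this has probability at most $e^{-\mu/3}\le k^{-12r}$. Each event shares variables with at most $4k^{6r}$ others. By the local lemma, some outcome avoids them all.

For this outcome (P) holds. Moreover, every $A\subseteq J$ spans at most $(8r/\theta+2\mu)|A|\le M|A|$ descending arcs. Since $M=O(r^2L^3)$, Lemma~\ref{lem:labels} gives
\[\chi(J)\le2L\cdot O\bigl((\Delta/r+rM)L^2\bigr)=O(\Delta^{3/4}L^6).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Suppose first that every strong component satisfies the two degree conditions of Lemma~\ref{lem:component}. Start with $F=J^*=\emptyset$, and treat the components one by one, each after all those it can reach. Let $C$ consist of the vertices of the current component with no out-neighbour in $J^*$. Apply Lemma~\ref{lem:component} to $C$ and $F$, then add $F'$ to $F$ and $J$ to $J^*$.

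By induction, every treated vertex outside $F$ starts an $m$-path whose other vertices lie in $F\cup J^*$. For vertices of $C$ this is (P). The other vertices of the component extend the path of an out-neighbour in an earlier component.

No arc joins a new set $J$ to the earlier ones, so $\chi(J^*)=O(\Delta^{3/4}L^6)$. A vertex of $F$ cannot reach the components treated after its own, so it stays weak in $F$. By Lemma~\ref{lem:faults}, the set $S=F\cup J^*$ satisfies $\chi(S)\le m+O(m/L+\Delta^{3/4}L^6)$. This proves the second statement of the theorem.

Now let $D$ be $\Delta$-tame. Apply Lemma~\ref{lem:layers} to each strong component or to its reverse. Let $D_0$ be induced by all even layers and $D_1$ by all odd layers. Each strong component of $D_0$ or $D_1$ lies in a single layer. It therefore has maximum degree at most $17\Delta^2\le k^3$, and splits into at most $\sigma\le2L$ sets of maximum degree at most $5\Delta$. Apply the above to $D_0$ and to $D_1$, and take the union of the two sets.
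\end{proof}

Applied to $D$ or to its reverse, Theorem~\ref{thm:rooted} gives a reserve for a directed path rooted at either end.

\subsection{Growing trees from directed paths}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Root $T$ anywhere, and split each of the $b$ paths at its vertex closest to the root. Taking the pieces by increasing distance from the root, we build $T$ from one vertex by gluing at most $2b$ directed paths, of total length $k-1$. Remove reserves for these paths from the host in the reverse order, using the second statement of Theorem~\ref{thm:rooted}. Their union has chromatic number at most $k+O(k/L+b\Delta^{3/4}L^6)$. So some vertex remains, and it extends to a copy of $T$.
\end{proof}

\section{Oriented trees}\label{sec:oriented}

Fix $\varepsilon>0$, which we may assume is at most $1/3$, and let $\Delta=k^{4/3-\varepsilon}$. Implicit constants may now depend on $\varepsilon$. By Theorem~\ref{thm:rooted}, every directed path $P$ of length $m<k$, rooted at either end, satisfies
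\begin{equation}\label{eq:directed}
\cost(P)\le\bigl(2+O(1/L)\bigr)m+k^{1-\varepsilon/2}.
\end{equation}
From here on we use nothing about tame digraphs except~\eqref{eq:directed} and their closure under taking subdigraphs.

\subsection{Sharing colours}

Write a rooted path as $P=p_mp_{m-1}\dots p_0$, with root $p_m$. \emph{Step} $j$ is the arc between $p_j$ and $p_{j-1}$. It is \emph{forward} if it leaves $p_j$, and \emph{backward} otherwise. An index $0<t<m$ is a \emph{turn} if steps $t$ and $t+1$ have different directions. A vertex is \emph{$j$-good in $S$} if it starts a copy of $p_j\dots p_0$ whose other vertices lie in $S$.

The first lemma follows $P$ using two colours per step, and lets vertices join at different times.

\begin{lemma}\label{lem:sweep}
Let $A$ and $S$ be disjoint vertex sets of an oriented graph, and suppose each $v\in A$ is $a(v)$-good in $S$. Then there is $h\colon A\to\{0,\dots,m\}$ with $h\ge a$ such that:
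\begin{itemize}
\item[(a)] $h^{-1}(j)$ is $2$-colourable for every $j<m$;
\item[(b)] for any two consecutive turns $t^-<t$, the set $A_t=\{v:a(v)\le t\le h(v)\}$ splits into three classes, and each class $B$ has an index $i\in\{t^-,t\}$ such that all its vertices are $i$-good in $(S\cup A)\setminus B$.
\end{itemize}
\end{lemma}
\begin{proof}
We assign the values of $h$ one block of $P$ at a time. Let $t$ be $0$ or a turn, and let $t^-$ be the previous turn, or $0$ if there is none. Suppose the values below $t$ have been assigned. Let $S_t$ consist of $S$ and the assigned vertices, so that $A_t$ is the set of unassigned vertices with $a(v)\le t$. If step $t+1$ is forward, we maintain a partition $A_t=Y\cup X\cup X'$ such that:
\begin{itemize}
\item[(Y)] $D[Y]$ is acyclic, and its vertices are $t$-good in $S_t$;
\item[(X)] every $x\in X$ has an out-neighbour in $Y$, and is $t^-$-good in $S_t\cup Y$;
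\item[(X$'$)] every $x\in X'$ has an in-neighbour $y\in Y$ such that $x$ is $t$-good in $S_t\cup\{y\}$.
\end{itemize}
If step $t+1$ is backward, in- and out-neighbours are exchanged. This partition gives (b). By symmetry we describe only the forward case. For $t=0$, insert the vertices with $a(v)=0$ into the empty pair and let $X'=\emptyset$.

Let $u$ be the next turn, or $m$ if there is none. For $j=t,\dots,u-1$, peel the pair $(X,Y)$, set $h=j$ on the kernel, and then insert the vertices with $a(v)=j+1$. Call this the first sweep, and let $(X_1,Y_1)$ be the final pair. By induction, after round $j$ the vertices of $Y$ are $(j+1)$-good in the union of $S_t$ and the kernels peeled so far.

Every $x\in X_1$ has an out-neighbour $y\in Y_1$ such that $x$ is $u$-good in $S_u\cup\{y\}$. This is clear if $a(x)=u$. Otherwise, just before the last peeling, $x$ had an out-neighbour $y'\in Y$, which was $(u-1)$-good. If $y'$ was peeled, any out-neighbour in $Y_1$ will do. If not, take $y=y'$.

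Let $X''$ consist of the vertices of $X'$ with no in-neighbour in $Y_1$. Their in-neighbours given by (X$'$) have been peeled, so they are $t$-good in the union of $S_t$ and the kernels of the first sweep. Insert them into a new empty pair and peel $u-t$ times, setting $h=t,\dots,u-1$ on the successive kernels. As above, in the final pair $(X_2,Y_2)$ the vertices of $Y_2$ are $u$-good in $S_u$, and every $x\in X_2$ is $u$-good in $S_u\cup\{y\}$ for some out-neighbour $y\in Y_2$.

No arc goes from $Y_1$ to $Y_2$, so their union is acyclic. Since the direction changes at $u$, the three sets $Y_1\cup Y_2$, $X'\setminus X''$ and $X_1\cup X_2$ satisfy (Y), (X) and (X$'$), respectively, at $u$. At the end, set $h=m$ on the unassigned vertices. Each value below $m$ is given to two kernels, which proves (a).
\end{proof}

We now show that reserves for consecutive pieces of $P$ can share most of their colours, provided that $P$ turns regularly.

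\begin{lemma}\label{lem:share}
Let $P$ have length $m<k$ and be the concatenation of $G$ paths of cost at most $d$. Let $I_1<\dots<I_q$ be disjoint intervals of indices with $\max I_q=m$, each of size at most $s$ and each containing $2G+2$ consecutive turns. Suppose that at most $W$ indices lie below $I_1$, and at most $W$ lie between any two consecutive intervals. Then
\[\cost(P)\le2m+d+O(GW+qGsL).\]
\end{lemma}
\begin{proof}
Let $t_{\beta,1}<\dots<t_{\beta,2G+2}$ be the given turns in $I_\beta$. An index $j$ is \emph{allowed in round $g$} if $j=0$, or if $j\in I_\beta$ and $j\le t_{\beta,2g}$ for some $\beta$. Number the $G$ pieces of $P$ starting from $p_0$.

\medskip\noindent\emph{The rounds.}
Let $D$ be $\Delta$-tame and $R_1=V(D)$. In round $g=1,\dots,G$, choose a reserve $A^g$ in $D[R_g]$ for piece $g$, with $\chi(A^g)\le d$. Write $A^{\le g}=A^1\cup\dots\cup A^g$. For $v\in A^g$, let $a(v)$ be the largest index $j$ allowed in round $g$ such that $v$ is $j$-good in $A^{\le g-1}$. Define $h$ on $A^g$ by Lemma~\ref{lem:sweep}, and let
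\begin{align*}
B_{g,\beta}&=\{v\in A^g:\max I_\beta<h(v)<\min I_{\beta+1}\}\quad(\beta<q),\\
B_{g,q}&=\{v\in A^g:h(v)=m\}.
\end{align*}
The rest of $A^g$ can be coloured with $2(W+qs)$ colours.

Fix $\beta$, and write $t=t_{\beta,2g}$ and $t^+=t_{\beta,2g+1}$. A vertex of $B_{g,\beta}$ is \emph{flexible} if it is both $(t^+-1)$-good and $t^+$-good in $A^{\le g}$. We claim that the other vertices of $B_{g,\beta}$ need only $O(sL)$ colours.

Every $v\in B_{g,\beta}$ satisfies $a(v)\le t\le h(v)$, so it lies in one of the three classes of Lemma~\ref{lem:sweep}(b). Let $B$ be such a class, with index $i$, and let $j\in\{t^+-1,t^+\}$. If $D[B]$ contains a copy of $p_j\dots p_i$, then its last vertex extends it outside $B$, so its first vertex is $j$-good in $A^{\le g}$. Hence the vertices of $B$ that are not $j$-good span no copy of this path, which has order at most $s$. The claim follows from Theorem~\ref{thm:flc}(b).

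Since steps $t^+$ and $t^++1$ have opposite directions, we have the key property:
\begin{itemize}
\item[$(*)$] A vertex outside $A^{\le g}$ that is adjacent to a flexible vertex of $B_{g,\beta}$ is $t^+$-good or $(t^++1)$-good in $A^{\le g}$. Both indices lie in $I_\beta$ and are allowed in all later rounds.
\end{itemize}
To end the round, let $N_g$ consist of the vertices of $R_g\setminus A^g$ adjacent to a flexible vertex of $B_{g,q}$, and put $R_{g+1}=R_g\setminus(A^g\cup N_g)$.

\medskip\noindent\emph{Colouring $A^{\le G}$.}
The vertices that are not flexible need $O(GW+qGsL)$ colours in total. By the choice of $N_g$, flexible vertices of $B_{g,q}$ and $B_{g',q}$ are non-adjacent when $g\ne g'$. So $d$ colours suffice for all of them.

Give each remaining flexible vertex $v\in A^g$ the value $h(v)+gW$. Suppose two such vertices $u\in B_{g,\beta}$ and $v\in B_{g',\beta'}$ are adjacent, with $g<g'$. By $(*)$ we have $h(v)\ge a(v)\ge\min I_\beta$, so $\beta'\ge\beta$. Then $h(v)>\max I_\beta\ge h(u)-W$, and $v$ has a larger value than $u$. Thus adjacent vertices of equal value come from the same round, and Lemma~\ref{lem:sweep}(a) shows that two colours per value suffice. Altogether,
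\[\chi(A^{\le G})\le2(m+GW)+d+O(GW+qGsL).\]

\medskip\noindent\emph{Completing the reserve.}
By $(*)$, we can split $N_1\cup\dots\cup N_G$ into at most $2G$ sets $N^j$, with $j\in I_q$, such that the vertices of $N^j$ are $j$-good in $A^{\le G}$. In each $D[N^j]$, Lemma~\ref{lem:cost} gives a reserve for $p_m\dots p_j$ of chromatic number at most $31sL$. Let $S$ be the union of these reserves and $A^{\le G}$. Then $\chi(S)$ satisfies the stated bound.

Let $U\subseteq V(D)\setminus S$ with $|U|\le k-m$, and let $v\in U$. If $v\in N^j$, embed $p_m\dots p_j$ from $v$ inside $N^j$, avoiding $U\setminus\{v\}$, and continue in $A^{\le G}$. Otherwise $v\in R_{G+1}$, and we embed pieces $G,G-1,\dots,1$ in turn, piece $g$ inside $R_g$. This is possible because the pieces already embedded lie in $R_{g+1}\subseteq R_g\setminus A^g$. So $S$ is a reserve for $P$.
\end{proof}

\subsection{Gluing an oriented path}

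A general path mixes stretches with many turns and stretches with few, at all scales. We choose a scale at which it can be cut efficiently between Lemma~\ref{lem:share} and~\eqref{eq:directed}. Let $H(\Lambda,\eta)$ be the statement that every rooted path of length $m<k$ has cost at most $\Lambda m+k^{1-\eta}$.

\begin{lemma}\label{lem:bootstrap}
Fix $0<\eta\le\varepsilon/2$, and let $1\le\Lambda\le31L$. Then $H(\Lambda,\eta)$ implies $H\bigl(2+O(\sqrt{\Lambda/L}),\eta/5\bigr)$, where the implicit constant may depend on $\eta$.
\end{lemma}
\begin{proof}
Set $w=\lceil k^{1-\eta/2}\rceil$, $J=\lfloor\eta L/4\rfloor$ and $G=\lceil\sqrt{\Lambda J}\,\rceil=O(L)$. Cut a path $P$ of length $m$ into $n=\lfloor m/w\rfloor$ \emph{cells} of length $w$ and a shorter remainder, which costs at most $31wL$.

A cell is \emph{rich} if it has more than $L^5$ turns in its interior, and \emph{poor} otherwise. By~\eqref{eq:directed} and Lemma~\ref{lem:cost}, a poor cell costs at most $(2+O(1/L))w$. By averaging, a rich cell contains an interval of $O(w/L^4)$ indices with $2G+2$ consecutive turns. Fix one such interval in each rich cell.

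A \emph{gap} is a maximal sequence of consecutive poor cells. Let $n_b$ count the gaps with more than $b$ cells. Summing over the $J$ values $b=2^i\lceil L\rceil$ with $1\le i\le J$ gives $\sum_bbn_b\le2n$. Fix one of these values with $n_b\le2n/(Jb)$. Remove the gaps with more than $b$ cells, and cut the remaining cells into \emph{segments} of at most $Jb$ consecutive cells. This can be done with at most $3n/(Jb)+1$ segments.

We claim that a segment of $n'$ cells costs at most
\[\bigl(2+O(1/L)\bigr)n'w+O\bigl(\sqrt{\Lambda J}\,bw\bigr).\]
This is clear if all its cells are poor. Otherwise, cut the segment one index above its highest chosen turn. The part nearer the root consists of poor cells and at most $w$ further arcs, and these arcs cost at most $31wL=O(bw)$. Split the other part into $G$ nearly equal pieces. By $H(\Lambda,\eta)$, each costs at most
\[d=\Lambda\lceil Jbw/G\rceil+k^{1-\eta}=O\bigl(\sqrt{\Lambda J}\,bw\bigr).\]
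Apply Lemma~\ref{lem:share} to this part, with the highest chosen interval ending at its root, and with $W=(b+2)w$, $q\le n'$ and $s=O(w/L^4)$. As $GW=O(\sqrt{\Lambda J}\,bw)$ and $qGsL=O(n'w/L^2)$, the claim follows.

Summing over the segments, the removed gaps and the remainder gives
\[\cost(P)\le\bigl(2+O(\sqrt{\Lambda/J})\bigr)m+O(Lbw).\]
The last term is $O(L^2k^{1-\eta/4})$, which is at most $k^{1-\eta/5}$.
\end{proof}

\begin{lemma}\label{lem:oriented}
Every rooted path of length $m<k$ has cost at most
\[\bigl(2+O(1/\sqrt L)\bigr)m+k^{1-\varepsilon/50}.\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:cost} gives $H(31L,\varepsilon/2)$. One application of Lemma~\ref{lem:bootstrap} yields $H(O(1),\varepsilon/10)$, and a second yields the result.
\end{proof}

\subsection{Growing oriented trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be an oriented tree of order $k$. As long as the tree has more than $L^5$ leaves, delete all its leaves at once. This stops after at most $k/L^5$ rounds, at a tree $T^*$ with at most $L^5$ leaves. We can build $T^*$ from one vertex by gluing at most $L^5$ rooted paths, one for each leaf. We then recover $T$ by putting the leaves back, one round at a time.

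Go through these operations from last to first. For each, remove from the current host the set given by Lemma~\ref{lem:leaves} or Lemma~\ref{lem:oriented}. The host stays $\Delta$-tame. The operations add $k-1$ arcs in total, so the union of the removed sets has chromatic number at most
\[\Bigl(2+O\Bigl(\frac1{\sqrt L}\Bigr)\Bigr)k+\frac k{L^5}\cdot O(L^4)+L^5k^{1-\varepsilon/50}=2k+O\Bigl(\frac k{\sqrt L}\Bigr).\]
If $C$ is large enough, some vertex of the host is never removed. Starting from this vertex and performing the operations from first to last gives a copy of $T$.
\end{proof}

\end{document}
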